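\documentclass[12pt,reqno]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\tp}{\otimes}
\newcommand{\C}{\mathbb{C}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\lf}{\mathfrak{l}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\tK}{\tilde{\mathcal{K}}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\Zc}{\mathcal{Z}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\Ha}{\mathcal{H}}
\newcommand{\Ec}{\mathcal{E}}
\newcommand{\Yc}{\mathcal{Y}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Ru}{\mathcal{R}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\al}{\alpha}
\newcommand{\bt}{\beta}
\newcommand{\gm}{\gamma}
\newcommand{\la}{\lambda}
\newcommand{\ve}{\varepsilon}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\ev}{\mathrm{ev}}
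\newcommand{\coev}{\mathrm{coev}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Tr}{\mathrm{Tr}}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{propn}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\begin{document}
\title{Center of the dynamical reflection equation algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the center of the dynamical reflection equation algebra obtained from a semisimple quantum group $U_q(\g)$, with $q$ not a root of unity, by an arbitrary dynamical twist over an arbitrary base. It is the tensor product of the center of the ordinary reflection equation algebra with a second algebra, which is spanned by dynamical traces weighted by solutions of one linear equation. For twists of Cartan and Levi type the center is a polynomial algebra in $2\,\mathrm{rk}\,\g$ variables. At $q=1$ the same argument gives the center of the diagonal reduction algebra of every reductive Lie algebra.
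\end{abstract}
{\small \underline{Key words}: dynamical reflection equation, dynamical twist, center, reduction algebras.\\
\underline{AMS classification codes}: 17B37, 17B35, 81R50.}
\tableofcontents

\section{Introduction}
The reflection equation (RE) algebra, \cite{KS,Ma}, quantizes functions on a group equivariantly under conjugation. For the standard quantum groups its center is spanned by quantum traces of the generating matrices, \cite{JL,GPS,JW}. Kulish and Mudrov \cite{KM} allowed the R-matrix in the RE to depend on a dynamical parameter, governed by a base algebra which may be non-commutative. For R-matrices produced by a dynamical twist, they showed that the dynamical RE (dRE) algebra is a twist of the ordinary one and that dynamical traces of powers of its generating matrix are central, \cite[Theorems 7.4 and 8.5]{KM}. They also carried the invariants of the RE algebra over to the center of the dRE algebra. These results bound the center from below. Here we find all of it.

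Our results are as follows. Let $\g$ be semisimple of rank $r$ and let $q$ not be a root of unity. Let $\K$ be the RE algebra of $U_q(\g)$, with center $\Zc$, and let $\tK$ be the dRE algebra of a dynamical twist over a base $\Lc$. With no condition on the twist or the base, we prove in Theorems \ref{main} and \ref{basis} that
$$
Z(\tK)\simeq \Zc\tp\B,\qquad \B\simeq\bigoplus_Y \Sc(Y).
$$
Here $Y$ runs over the simple finite dimensional modules, and $\Sc(Y)$ is the space of invariant solutions $\kappa\in\End(Y)\tp\Lc$ of the linear equation
$$
\tilde\Ru_{12}\,\kappa_{1|2}\,\tilde\Ru_{21}=\kappa_1,
$$
whose second leg is taken in the adjoint module. The products $\Tr_d(K_X)\Tr_d(K_Y\kappa)$ of dynamical traces give a basis of the center. The invariants of $\K$ account for the first factor only.

For the twists defined by parabolic induction, including the standard twist over the Cartan base, each $\Sc(Y)$ is a line, and the center is a polynomial algebra in $2r$ variables. For the corresponding quadratic dRE algebra of an $n\times n$ matrix we exhibit $2n-1$ free generators of the center, of which $n$ are traces of powers of that matrix. The factorization $Z(\tK)\simeq\Zc\tp\B$ also holds at $q=1$. There it shows that the center of the diagonal reduction algebra of $\g$ is the tensor square of the center of $U(\g)$.

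The constructions of \cite{KM} apply to any quasitriangular Hopf algebra, whereas our converse uses the structure of $U_q(\g)$. We do not treat roots of unity other than $1$, or R-matrices that do not come from twists. For a general twist we do not solve the above linear equation in closed form.

The closest later work is that of Khoroshkin and Ogievetsky \cite{KO2}. They presented the diagonal reduction algebra of $\mathfrak{gl}_n$ by a rational dRE and found two families of central elements in it. As recalled in \cite{HW}, the description of the full center was left as a conjecture. The case of $\mathfrak{sl}_2$ is worked out at the level of division rings in \cite{KO1}, and that of $\mathfrak{osp}(1|2)$ in \cite{HW}. Our answer at $q=1$ parallels Knop's theorem on centralizers in enveloping algebras, \cite{Kn}, which we do not use. For the trivial twist, the algebras $\tK$ are versions of the reflective algebras of \cite{LWY}; the finite dimensional factorizable case is studied in \cite{Su}.

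Some ingredients are borrowed. Dynamical twists are treated categorically, following \cite{DM}. The equation that singles out $\B$ is of the type that defines the full center of an algebra, \cite{Da}, and $\Sc(Y)$ is analogous to the space of morphisms between the two $\al$-inductions of $Y$, \cite{BEK}. The end of the proof of Proposition \ref{key} is close to the classification of bicovariant differential calculi in \cite{BS}.

The paper is arranged as follows.
\begin{itemize}
\item Section \ref{secRE} collects the facts that we need about the RE algebra.
\item Section \ref{secTw} describes the dRE algebra and a faithful family of its representations.
\item Section \ref{secKey} proves the finiteness statement on which the main theorem rests.
\item Section \ref{secCen} computes the center for an arbitrary twist.
\item Section \ref{secInd} specializes the answer to induced twists and to reduction algebras.
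\item Section \ref{secQuad} deals with the quadratic dRE algebra of type $A$.
\end{itemize}

\noindent{\bf Notation and conventions}\\
The ground field is $\C$, and $Z(A)$ is the center of an algebra $A$. The weight and root lattices of $\g$ are $\Lambda\supset\Lambda_0$, and the simple roots are $\al_i$. Either $q\in\C^\times$ is not a root of unity, and a value of $\log q$ is fixed, or $q=1$. For $q=1$ we put $\U=U(\g)$. Otherwise $\U=U_q(\g)$ has generators $e_i$, $f_i$ and group-like $t_\la$, $\la\in\Lambda$, with $t_i:=t_{\al_i}$ and
$$
\Delta e_i=e_i\tp1+t_i\tp e_i,\qquad \Delta f_i=f_i\tp t_i^{-1}+1\tp f_i .
$$
The element $t_\la$ acts on vectors of weight $\bt$ by $q^{(\la,\bt)}$. The counit and antipode are $\ve$ and $\gm$. We use Sweedler notation, and $\ad(h)u=h^{(1)}u\gm(h^{(2)})$.

The category of finite dimensional $\U$-modules with weights in $\Lambda$ is $\Cc$, and $\Cc_0$ is its part with weights in $\Lambda_0$. We write $\pi_V$ for the representation on $V$, and $\pi_\mu$ for that on the simple module $V_\mu$ of highest weight $\mu$. The duality maps are $\ev_V\colon V^*\tp V\to\C$ and $\coev_V\colon\C\to V\tp V^*$. We identify $(V\tp W)^*=W^*\tp V^*$ and $\End(V)=V\tp V^*$. Identity tensor factors of maps are usually omitted. A weight $\mu$ is called \emph{$n$-deep} if $\mu\in\Lambda_0$ and $(\mu,\al_i^\vee)\geq n$ for all $i$.

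\section{The RE algebra}
\label{secRE}
\subsection{The locally finite part of $\U$}
Let $\K\subset\U$ be the sum of the finite dimensional submodules for the adjoint action. Its subalgebra of invariants is $\Zc=Z(\U)$. We use the following standard facts, see \cite{Ja,JL,VY}; the last reference works with any $q$ that is not a root of unity.
\begin{itemize}
\item[(U1)] $\U$ is a domain and a pointed Hopf algebra. The subspace $\K$ is a subalgebra, and $\Delta(\K)\subset\U\tp\K$.
\item[(U2)] $\pi_\mu(\K)=\End(V_\mu)$ for every dominant $\mu$. For each $n$, the representations $\pi_\mu$ with $n$-deep $\mu$ separate the elements of $\U$.
\item[(U3)] $\Zc$ is a polynomial algebra in $r$ variables. Each of its maximal ideals annihilates a Verma module.
\end{itemize}
Deep weights suffice in (U2) because they are Zariski dense and, for sufficiently deep $\mu$, the module $V_\mu$ agrees with the Verma module down to any prescribed level.

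\begin{lemma}
\label{pointed}
Let $I$ be a proper ideal of $\U$. If $\Delta(u)$ lies in $\U\tp I$ or in $I\tp\U$, then $u=0$.
\end{lemma}
\begin{proof}
Otherwise the second, respectively first, legs of $\Delta(u)$ span a non-zero one-sided coideal inside $I$. As $\U$ is pointed, this coideal contains a group-like element, which is invertible.
\end{proof}

\subsection{Matrix generators}
In this subsection $q\neq1$. Let $\Ru$ be the universal R-matrix, $c_{V,W}$ the braiding, and $\Q=\Ru_{21}\Ru$. For $Y\in\Cc$ there is a map of $\U$-modules
$$
\Phi_Y\colon Y^*\tp Y\to\K,\qquad \xi\tp y\mapsto\xi(\Q_1y)\,\Q_2 .
$$
Denote its image by $C(Y)$. Put $\iota_Y=\sum_jy^j\tp t_{2\rho}y_j$, where $y_j$ and $y^j$ are dual bases and $\rho$ is the half-sum of positive roots. This is an invariant of $Y^*\tp Y$, and $\tau_Y=\Phi_Y(\iota_Y)$ is the quantum trace. We use one more known theorem, \cite{JL,BS,VY}.
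\begin{itemize}
\item[(U4)] The maps $\Phi_Y$, for simple $Y$, give an isomorphism $\bigoplus_YY^*\tp Y\simeq\K$. Moreover, $C(V_\mu^*)=\ad(\U)t_{-2\mu}$, and $Y\mapsto\tau_Y$ identifies the complexified representation ring with $\Zc$.
\end{itemize}
Thus $\K$ is the RE algebra of $\U$, also called its braided dual, \cite{Ma}. The R-matrix axioms give
\begin{gather}
\Phi_X(a)\,\Phi_Y(\xi\tp y)=\Phi_{X\tp Y}(\Ru_2\xi\tp\Ru_1a\tp y),\qquad a\in X^*\tp X,
\label{product}\\
(\id\tp\Delta)(\Q)=\Ru_{21}\Q_{13}\Ru_{12}.
\label{coproduct}
\end{gather}
In particular, $C(X)C(Y)=C(X\tp Y)$ and $\Delta C(Y)\subset\U\tp C(Y)$.

\section{Dynamical twist of the RE algebra}
\label{secTw}
\subsection{Dynamical twists}
Let $\Lc$ be an associative unital algebra. By a \emph{dynamical twist over $\Lc$} we mean the following data, natural in $V,W\in\Cc$.
\begin{enumerate}
\item Algebra maps $\delta_V\colon\Lc\to\End(V)\tp\Lc$ with $\delta_\C=\id$ and $\delta_{V\tp W}=(\id\tp\delta_W)\delta_V$.
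\item Invertible elements $\F_{V,W}\in\End(V\tp W)\tp\Lc$ that commute with $\delta_{V\tp W}(\Lc)$, equal $1$ when $V$ or $W$ is trivial, and satisfy $\F_{(12)3}\F_{12|3}=\F_{1(23)}\F_{23}$.
\end{enumerate}
As in \cite{KM}, an index after the bar marks a leg created by applying $\delta$ to the $\Lc$-factor. Every dynamical twist over a base algebra in the sense of \cite{DM,KM} provides such data. For $q\ne1$ the dynamical R-matrix is $\tilde\Ru=\F_{21}^{-1}\Ru\F$.

For a left $\Lc$-module $N$, let $V\odot N$ be $V\tp N$ with $\Lc$ acting through $\delta_V$. The twist gives isomorphisms $V\odot(W\odot N)\to(V\tp W)\odot N$, which make the category of $\Lc$-modules a module category over $\Cc$. By coherence we suppress these associators. The notation extends to infinite direct sums of objects of $\Cc$, such as $\K$.

An element $x\in X\tp\Lc$ is the same thing as a family of linear maps $x_N\colon N\to X\odot N$ that is natural in $N$. We call $x$ \emph{$\Lc$-linear} if all these maps are. For $X=\C$ this means $x\in Z(\Lc)$. The \emph{support} of $x$ is the smallest submodule $X'\subset X$ with $x\in X'\tp\Lc$; it is finite dimensional.

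For an $\Lc$-linear $x$ and $V\in\Cc$, define an $\Lc$-linear element $\nabla_Vx\in(V\tp X\tp V^*)\tp\Lc$ by
$$
(\nabla_Vx)_N=(V\odot x_{V^*\odot N})\circ\coev_V .
$$
We identify the vector spaces $V\tp X\tp V^*$ and $\End(V)\tp X$. Directly from the definition,
\begin{equation}
\label{nabla}
\nabla_V\nabla_Wx=\nabla_{V\tp W}x,\qquad \nabla_V(fx)=(\id\tp f)\nabla_Vx
\end{equation}
for every map $f\colon X\to X'$ of $\U$-modules.

\subsection{The dRE algebra and its representations}
\begin{definition}
The dRE algebra $\tK$ is the space $\K\tp\Lc$ with the product
$$
(a\tp\ell)(a'\tp\ell')=\ad(\F_1)(a)\;\ad(\F_2\ell^{(1)})(a')\tp\F_\Lc\,\ell^{[\infty]}\ell',
$$
where $\delta(\ell)=\ell^{(1)}\tp\ell^{[\infty]}$.
\end{definition}
This is the twisted form of the dRE algebra from \cite[Sections 7 and 8.2]{KM}. The form given by quadratic relations is treated in Section \ref{secQuad}. A $\tK$-module is an $\Lc$-module $N$ with an associative unital $\Lc$-linear map $\K\odot N\to N$. An element of $\tK$ is $\Lc$-linear if and only if it commutes with $\Lc$. The subalgebra $\Zc=\Zc\tp1$ is central and acts by multiplication on the factor $\K$.

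For $W\in\Cc$, the action $\K\tp W\to W$ is a map of $\U$-modules. So $W\odot N$ is a $\tK$-module, naturally in $N$, and we get an algebra homomorphism
$$
\varphi_W\colon\tK\to\End(W)\tp\Lc .
$$

\begin{lemma}
\label{theta}
(i) There is a linear bijection $\theta_W$ of $\End(W)\tp\Lc$ such that $\varphi_W=\theta_W\circ(\pi_W\tp\id)$ and $\theta_W(\nabla_Wg)=1\tp g$ for all $g\in Z(\Lc)$.\\
(ii) An element $z\in\tK$ is central if and only if for each dominant $\mu\in\Lambda_0$ there is $g^\mu\in Z(\Lc)$ with $\pi_\mu(z)=\nabla_{V_\mu}g^\mu$.
\end{lemma}
\begin{proof}
Elements of $\End(W)\tp\Lc$ can be viewed as natural maps $N\to W\odot W^*\odot N$, and also as natural linear endomorphisms of $W\odot N$. Pass from the first picture to the second by
$$
\theta_W(x)_N=\ev_W\circ x_{W\odot N}.
$$
The action $\K\tp W\to W$ is $\pi_W$ followed by $\ev_W$, so $\varphi_W=\theta_W\pi_W$. By naturality and the duality identities, $\theta_W$ has the inverse $\bt\mapsto\bt_{W^*\odot N}\circ\coev_W$. This inverse sends $1\tp g$ to $\nabla_Wg$, which proves (i).

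By (i) and (U2), the maps $\varphi_{V_\mu}$ with $\mu\in\Lambda_0$ are surjective and jointly injective. The center of $\End(V_\mu)\tp\Lc$ is $1\tp Z(\Lc)$, and (ii) follows.
\end{proof}

\section{A finiteness statement}
\label{secKey}
The elements $g^\mu$ of Lemma \ref{theta} are so far unrelated, and each of them is controlled in a single representation. The following proposition shows that one deep representation controls all the others, with a bound independent of its highest weight.

\begin{propn}
\label{key}
For every $n\geq1$ there is a finite dimensional submodule $D_n\subset\K$, with $\Delta(D_n)\subset\U\tp D_n$, which has the following property. Let $g\in Z(\Lc)$. Suppose that, for some $n$-deep $\mu$, none of the $\pm n\al_i$ is a weight of the support of $\nabla_{V_\mu}g$. Then there is $b\in D_n\tp\Lc$ such that $\pi_W(b)=\nabla_Wg$ for all $W\in\Cc_0$.
\end{propn}
The proof occupies the rest of the section.

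\subsection{Reduction to an invariant ideal}
Put $\Oc=\bigoplus_Y Y^*\tp Y$ and $\hat\U=\prod_Y\End(Y)$, with $Y$ running over the simple objects of $\Cc_0$. The algebra $\hat\U$ acts on every object of $\Cc_0$ and contains $\U$ by (U2). For any $X\in\Cc_0$ there is a canonical map $X^*\tp X\to\Oc$. The pairing
$$
\langle\xi\tp y,u\rangle=(u\xi)(y)
$$
identifies $\hat\U$ with the dual space of $\Oc$, and $\langle ha,u\rangle=\langle a,\ad(\gm^{-1}h)u\rangle$ for $h\in\U$.

For $\phi\in\Lc^*$, the operators $(\id\tp\phi)\nabla_Wg$ are natural in $W$, so they define an element $g_\phi\in\hat\U$. Let $\Gamma\subset\hat\U$ be the $\ad(\U)$-submodule generated by all the $g_\phi$, and let $J\subset\Oc$ be its annihilator. Then $\pi_W(\Gamma)$ is the support of $\nabla_Wg$, and (\ref{nabla}) gives
$$
\pi_{V\tp W}(\Gamma)\subset\End(V)\tp\pi_W(\Gamma).
$$
Hence $J$ is a submodule of $\Oc$ with two properties.
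\begin{itemize}
\item[(J1)] Let $X,Y\in\Cc_0$. If $a\in X^*\tp X$ maps into $J$, then so does the subspace $Y^*\tp a\tp Y$ of $(X\tp Y)^*\tp(X\tp Y)$.
\item[(J2)] For $Y=V_\mu^*$, all vectors of $Y^*\tp Y$ of weights $\pm n\al_i$ lie in $J$.
\end{itemize}
It suffices to find $D_n$ such that $J^\perp\subset D_n$ for every such $J$. Indeed, all the $g_\phi$ then lie in $D_n$. Choose $W_0\in\Cc_0$ with $\pi_{W_0}$ injective on $D_n$, and define $b\in D_n\tp\Lc$ by $\pi_{W_0}(b)=\nabla_{W_0}g$. Then $(\id\tp\phi)b=g_\phi$ for all $\phi$, as required.

\subsection{The case $q\neq1$}
Identify $\Oc$ with the subalgebra $\K_0=\sum_{Y\in\Cc_0}C(Y)$ of $\K$ by (U4). By (\ref{product}) and (J1), $J$ is an $\ad$-stable right ideal of $\K_0$. A direct calculation gives, for dominant $\nu$ and $0\le m\leq(\nu,\al_i^\vee)$,
\begin{equation}
\label{strings}
\ad(e_i)^m\,t_{-2\nu}\in\C^\times e_i^mt_{-2\nu},\qquad
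\ad(f_i)^m\,t_{-2\nu}\in\C^\times f_i^mt_i^mt_{-2\nu}.
\end{equation}
Let $\U_0\subset\U$ be the Hopf subalgebra generated by $e_i$, $f_i$, $t_i^{\pm1}$, and put $I=J\U_0$. This is a two-sided ideal of $\U_0$, because $ux=\ad(u^{(1)})(x)\,u^{(2)}$.

We claim that $I\cap\K_0=J$. Grade $\U_0$ by $\Lambda_0/2\Lambda_0$, with $\deg e_i=0$ and $\deg f_i=\deg t_i=\al_i$. The part $\U_{ev}$ of degree zero is generated by $e_i$, $f_it_i$, $t_i^{\pm2}$. It is $\ad$-stable, so it contains $\K_0$ by (U4). Therefore $I\cap\K_0\subset J\U_{ev}$.

By (\ref{strings}), each generator $u$ of $\U_{ev}$ satisfies $ut_{-2\nu}\in\K_0$ for all sufficiently deep $\nu$. The same then holds for every $u\in\U_{ev}$, since the $t_\la$ normalize $\K_0$. So for a finite dimensional submodule $X\subset I\cap\K_0$ we have $Xt_{-2\nu}\subset J$ for some deep $\nu$. The identity
$$
x\;\ad(h)(a)=\ad(h^{(2)})\bigl(\ad(\gm^{-1}h^{(1)})(x)\;a\bigr)
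$$
now gives $X\,C(V_\nu^*)\subset J$. As $1\in C(V_\nu^*)C(V_\nu)$, we obtain $X\subset J$. This proves the claim.

By (J2) and (\ref{strings}), the ideal $I$ contains $e_i^n$ and $f_i^n$ for all $i$. Let $A_n$ be the quotient of $\U_0$ by the ideal that these elements generate. The relation $f_i^n=0$ forces
$$
\prod_{|j|<n}\bigl(t_i^2-q^{j(\al_i,\al_i)}\bigr)=0,
$$
see the proof of \cite[Proposition 2.3]{Ja}. So the $t_i$ act on $A_n$ by left multiplication with finitely many joint eigenvalues, and they act semisimply. A monomial of weight $\bt$ in the $e_i$, or in the $f_i$, multiplies these eigenvalues by $q^{(\al_i,\bt)}$. Hence it vanishes in $A_n$ for all but finitely many $\bt$. By the triangular decomposition, $A_n$ is finite dimensional.

Finite dimensional $\U_0$-modules are completely reducible. The simple ones are the $V_\la$ twisted by the automorphisms $e_i\mapsto e_i$, $f_i\mapsto\epsilon_if_i$, $t_i\mapsto\epsilon_it_i$ with $\epsilon_i=\pm1$, \cite[Chapters 5 and 6]{Ja}. These automorphisms fix $\U_{ev}$ pointwise. Consequently there is $X_n\in\Cc$, depending only on $n$, such that
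$$
\K_0\cap\ker\pi_{X_n}\subset I\cap\K_0=J .
$$
Thus $J^\perp$ lies in the span of the functionals $a\mapsto\eta(ax)$ on $\K_0$, where $x\in X_n$ and $\eta\in X_n^*$. On $\Phi_Y(\xi\tp y)$ such a functional takes the value $\xi(\Q_1y)\,\eta(\Q_2x)$. Since $(\gm\tp\gm)(\Q)=\Q_{21}$, it is the pairing with
$$
\gm^{-1}(\Q_1)\,\eta(\Q_2x)=(\Q_1\eta)(x)\,\Q_2\in C(X_n^*).
$$
So $D_n=C(X_n^*)$ has the required properties.

\subsection{The case $q=1$}
Now $\Oc=\C[G]$, where $G$ is the adjoint group, and $\g$ acts by conjugation. By (J1), $J$ is a $G$-stable ideal. Let $\Omega\subset G$ be the big cell, which consists of the elements $x_-hx_+$ with a Gauss decomposition. Let $a_i^{\pm}\in\C[\Omega]$ be the coordinate of $x_\pm$ along the root $\pm\al_i$.

For a dominant $\nu\in\Lambda_0$, take a highest vector $v\in V_\nu$ and a lowest vector $v^*\in V_\nu^*$. The matrix coefficient $d_\nu=v^*\tp v$ is invertible on $\Omega$. For $0\le m\le(\nu,\al_i^\vee)$ the Gauss decomposition gives
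$$
f_i^md_\nu=v^*\tp f_i^mv\in\C^\times(a_i^+)^md_\nu,\qquad
e_i^md_\nu=e_i^mv^*\tp v\in\C^\times(a_i^-)^md_\nu,
$$
and both functions vanish for larger $m$. By (J2), the ideal $J\,\C[\Omega]$ therefore contains the smallest $\g$-stable ideal $J_n\subset\C[\Omega]$ that contains all the $(a_i^\pm)^n$. This ideal depends only on $n$.

The radical $\sqrt{J_n}$ is $\g$-stable and contains the $a_i^\pm$. Hence it contains $e_id_\nu$ and $f_id_\nu$, and so all of $\g d_\nu$, for every $\nu$. The $d_\nu$ generate $\C[G]$ as a $\g$-module, so $\g\,\C[G]\subset\sqrt{J_n}$. Thus every zero of $J_n$ is fixed under conjugation and equals the unit $e$. It follows that $J_n$ contains a power $\m_e^k$ of the maximal ideal of $e$, with $k$ depending only on $n$.

The zero set of $J$ is stable under conjugation, and every conjugacy class meets $\Omega$. So this zero set lies in $\{e\}$, and $J\supset\m_e^k$ in $\C[G]$. The annihilator of $\m_e^k$ is the part of $U(\g)$ of degree less than $k$, which we take for $D_n$. Proposition \ref{key} is proved.\qed

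\section{Center of the dRE algebra}
\label{secCen}
\subsection{The second central subalgebra}
\begin{definition}
Let $\B\subset\tK$ consist of the elements $b$ for which there is $g\in Z(\Lc)$ such that $\varphi_W(b)=1\tp g$, or equivalently $\pi_W(b)=\nabla_Wg$, for all $W\in\Cc_0$.
\end{definition}
By Lemma \ref{theta} and (U2), $\B$ is a central subalgebra of $\tK$, and $b\mapsto g=(\ve\tp\id)b$ embeds it in $Z(\Lc)$. Put
$$
\Delta_V=(\pi_V\tp\id)\Delta\colon\K\to\End(V)\tp\K=V\tp\K\tp V^*.
$$
This is a map of $\U$-modules.

\begin{lemma}
\label{lemB}
(i) An element $b\in\tK$ belongs to $\B$ if and only if it is $\Lc$-linear and
\begin{equation}
\label{eqB}
\nabla_Vb=\Delta_Vb\qquad\mbox{for all }V\in\Cc_0 .
\end{equation}
(ii) $\B\cap(\m\K\tp\Lc)=0$ for every maximal ideal $\m\subset\Zc$.
\end{lemma}
\begin{proof}
(i) If (\ref{eqB}) holds, applying $\ve$ to the factor $\K$ gives $\nabla_Vg=\pi_V(b)$ with $g=(\ve\tp\id)b\in Z(\Lc)$. Conversely, let $b\in\B$. It is central, hence $\Lc$-linear. By (\ref{nabla}), for $V,W\in\Cc_0$,
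$$
(\id\tp\pi_W)\nabla_Vb=\nabla_V\nabla_Wg=\pi_{V\tp W}(b)=(\id\tp\pi_W)\Delta_Vb .
$$
Now (U2) gives (\ref{eqB}).

(ii) Let $b$ lie in the intersection. Since $\m\K$ is a submodule, $\Delta_Vb=\nabla_Vb$ lies in $\End(V)\tp\m\K\tp\Lc$ for all $V\in\Cc_0$. By (U2), $(\Delta\tp\id)b\in\U\tp\m\U\tp\Lc$. The ideal $\m\U$ is proper by (U3), so $b=0$ by Lemma \ref{pointed}.
\end{proof}

\subsection{Factorization of the center}
\begin{thm}
\label{main}
Let $q$ be either $1$ or not a root of unity. For every dynamical twist over any base $\Lc$, multiplication is an isomorphism of algebras $\Zc\tp\B\to Z(\tK)$.
\end{thm}
\begin{proof}
Suppose that $b_1,\dots,b_m\in\B$ are linearly independent, that $c_j\in\Zc$, and that $\m\subset\Zc$ is a maximal ideal. Reducing the $c_j$ to scalars modulo $\m$ and applying Lemma \ref{lemB}(ii), we get
\begin{equation}
\label{modm}
\sum_jc_jb_j\in\m\K\tp\Lc\quad\Longrightarrow\quad c_j\in\m\ \mbox{ for all }j .
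\end{equation}
This proves injectivity. Now let $z\in Z(\tK)$. We show in three steps that $z\in\Zc\B$.

\emph{Step 1: in deep representations, $z$ agrees with elements of one finite dimensional subspace of $\B$.}
Choose $n$ so that no $\pm n\al_i$ is a weight of the support of $z$. For an $n$-deep $\mu$, Lemma \ref{theta} gives $\pi_\mu(z)=\nabla_{V_\mu}g^\mu$, and Proposition \ref{key} applies to $g^\mu$. We obtain
$$
b^\mu\in\B\cap(D_n\tp\Lc)\qquad\mbox{with}\qquad\pi_\mu(b^\mu)=\pi_\mu(z).
$$
Choose $V\in\Cc_0$ with $\pi_V$ injective on $D_n$. Then $\pi_{V\tp V_\mu}$ is injective on $D_n$ for every $\mu$. Indeed, if $u\in D_n$ annihilates $V\tp V_\mu\simeq V_\mu\tp V$, then $\Delta(u)\in\ker\pi_\mu\tp D_n$, and $u=0$ by Lemma \ref{pointed}.

The element $z$ is $\Lc$-linear. Choose a finite dimensional subspace $E\subset\Lc$ with $\nabla_Vz\in\End(V)\tp\K\tp E$. By (\ref{nabla}),
$$
\pi_{V\tp V_\mu}(b^\mu)=\nabla_V\bigl(\pi_\mu(b^\mu)\bigr)=\nabla_V\bigl(\pi_\mu(z)\bigr)=(\id\tp\pi_\mu)\nabla_Vz
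\ \in\ \End(V\tp V_\mu)\tp E .
$$
Hence all the $b^\mu$ lie in $D_n\tp E$. Let $b_1,\dots,b_m$ be a basis of their span.

\emph{Step 2: a non-zero $\Zc$-multiple of $z$ lies in $\Zc\B$.}
Let $a\mapsto a^\natural$ be the equivariant projection of a $\U$-module onto its invariants. On $\K$ it is $\Zc$-linear, and it commutes with $\pi_\mu$. On $\End(V_\mu)$ it is the normalized quantum trace, that is, the trace against an invertible operator. Consider the $\Zc$-linear maps
$$
T\colon\K\tp\Lc\to\Zc,\qquad a\tp\ell\mapsto\phi(\ell)\,(a'a)^\natural,\qquad a'\in\K,\ \phi\in\Lc^*.
$$
By (U2) they separate the elements of $\K\tp\Lc$. Moreover, the scalar $\pi_\mu(T(x))$ is a linear function of $\pi_\mu(x)$.

Form the matrix with rows $\bigl(T(z),T(b_1),\dots,T(b_m)\bigr)$, one for each $T$. For $n$-deep $\mu$, the element $\pi_\mu(z)$ is a linear combination of the $\pi_\mu(b_j)$. So every minor of order $m+1$ is annihilated by all these $\pi_\mu$, and it vanishes by (U2). The columns are therefore dependent over $\Zc$, which gives a non-trivial relation
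$$
d\,z=\sum_jc_jb_j,\qquad d,c_j\in\Zc .
$$
Here $d\neq0$ by the injectivity already proved.

\emph{Step 3: removing the denominator.}
Let $p$ be an irreducible factor of $d$ in the polynomial algebra $\Zc$. By (\ref{modm}), each $c_j$ lies in every maximal ideal that contains $p$. By the Nullstellensatz, $p$ divides each $c_j$. We may cancel $p$, because $\K$ is a domain. After finitely many cancellations $d$ is a non-zero scalar, and $z\in\Zc\B$.
\end{proof}

\subsection{Dynamical traces}
In this subsection $q\neq1$. We define the dynamical trace through duality, as suggested in \cite[Remark 8.4]{KM}. For an $\Lc$-linear endomorphism $A$ of $Y\odot N$, put
$$
\Tr_d(A)=\ev_Y\circ(Y^*\odot A)\circ\iota_Y\colon N\to N .
$$
If $A$ is defined naturally for all $\tK$-modules $N$, then $\Tr_d(A)$ is an element of $\tK$.

For a $\tK$-module $N$, the \emph{generating matrix} $K_Y$ is the endomorphism of $Y\odot N$ obtained by applying $\coev_Y$ and letting $Y^*\tp Y$ act on $N$ through $\Phi_Y$. On the modules $W\odot N$ it equals $c_{W,Y}c_{Y,W}$. Clearly $\Tr_d(K_Y)=\tau_Y$.

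Call $\kappa\in\End(Y)\tp\Lc$ \emph{invariant} if it commutes with $\delta_Y(\Lc)$. It then acts on $Y\odot N$ by an $\Lc$-linear map $\kappa_N$. Let $Y$ be simple and identify $C(Y)$ with $Y^*\tp Y$. The element $b=\Tr_d(K_Y\kappa)$ lies in $C(Y)\tp\Lc$ and is given by
$$
b_N=(Y^*\odot\kappa_N)\circ\iota_Y .
$$
Since $\iota_Y$ is the coevaluation of a duality, $\kappa\mapsto b$ is a bijection from the invariant elements of $\End(Y)\tp\Lc$ onto the $\Lc$-linear elements of $C(Y)\tp\Lc$.

\begin{definition}
Let $\g_q\in\Cc_0$ be the module with the character of the adjoint representation. The space $\Sc(Y)$ consists of the invariant $\kappa\in\End(Y)\tp\Lc$ such that
\begin{equation}
\label{eqS}
\tilde\Ru_{12}\,\kappa_{1|2}\,\tilde\Ru_{21}=\kappa_1\qquad\mbox{in }\End(Y\tp\g_q)\tp\Lc .
\end{equation}
\end{definition}

\begin{thm}
\label{basis}
Let $q$ not be a root of unity, and let the twist be arbitrary. The maps $\kappa\mapsto\Tr_d(K_Y\kappa)$ give a linear isomorphism $\bigoplus_Y\Sc(Y)\to\B$. Consequently $Z(\tK)$ has the basis
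$$
\Tr_d(K_X)\,\Tr_d(K_Y\kappa),
$$
where $X$ and $Y$ run over the simple objects of $\Cc$, and $\kappa$ runs over a basis of $\Sc(Y)$.
\end{thm}
\begin{proof}
Let $b\in\tK$ be $\Lc$-linear. By (\ref{nabla}) and coassociativity, the class of modules $V$ with $\nabla_Vb=\Delta_Vb$ is closed under tensor products, direct sums and direct summands. The module $\g_q$ generates $\Cc_0$ under these operations. So it is enough to impose (\ref{eqB}) for $V=\g_q$.

Define $\sigma_V\colon\K\tp V\to V\tp\K$ by $a\tp v\mapsto a^{(1)}v\tp a^{(2)}$. By naturality of $b$,
$$
(\Delta_Vb)_N=\sigma_V\circ b_{V\odot V^*\odot N}\circ\coev_V .
$$
As in Lemma \ref{theta}, the operation $\bt\mapsto\bt_{V^*\odot N}\circ\coev_V$ is injective on natural maps. Hence $\nabla_Vb=\Delta_Vb$ is equivalent to
\begin{equation}
\label{half}
\sigma_V\circ b_{V\odot N}=V\odot b_N\qquad\mbox{for all }N .
\end{equation}
By (\ref{coproduct}), the restriction of $\sigma_V$ to $Y^*\tp Y\tp V$ is $(c_{V,Y^*}^{-1}\tp\id)(\id\tp c_{Y,V})$. So (\ref{half}) splits according to the decomposition (U4), and we may assume that $b=\Tr_d(K_Y\kappa)$ with $Y$ simple.

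Compose (\ref{half}) with $c_{V,Y^*}$ and use $c_{V,Y^*}(\id_V\tp\iota_Y)=c_{V,Y}^{-1}(\iota_Y\tp\id_V)$. The result is
$$
\bigl(Y^*\odot c_{Y,V}\,\kappa_{V\odot N}\bigr)\circ\iota_Y=\bigl(Y^*\odot(V\odot\kappa_N)\,c_{V,Y}^{-1}\bigr)\circ\iota_Y .
$$
By duality this is equivalent to
\begin{equation}
\label{eqS2}
c_{Y,V}\,\kappa_{V\odot N}\,c_{V,Y}=V\odot\kappa_N .
\end{equation}
With the associators restored and $V=\g_q$, this is (\ref{eqS}). The first assertion now follows from Lemma \ref{lemB}, and the second from Theorem \ref{main} and (U4).
\end{proof}

\begin{remark}
If $\Lc=\C$, then $\B=\C$ and the center is $\Zc$. The second factor is thus a purely dynamical effect.
\end{remark}

\section{Induced twists}
\label{secInd}
\subsection{The algebra $\B$ of an induced twist}
\begin{definition}
A dynamical twist is \emph{induced} if there is a fully faithful linear functor $M$ from $\Lc$-modules to $\U$-modules, together with isomorphisms $M(V\odot N)\simeq V\tp M(N)$. These are required to be natural in $V$ and $N$ and compatible with the associativity and unit constraints.
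\end{definition}
For such a twist, $Z(\Lc)$ is the algebra of natural $\U$-linear endomorphisms of the modules $M(N)$. In particular, there is a homomorphism $\Zc\to Z(\Lc)$. Put
$$
\Lc_0=\{g\in Z(\Lc)\ |\ \delta_V(g)=1\tp g\ \mbox{ for all }V\in\Cc_0\}.
$$

\begin{thm}
\label{induced}
Let $q$ be $1$ or not a root of unity, and let the twist be induced. Then multiplication in $Z(\Lc)$ maps $\Zc\tp\Lc_0$ isomorphically onto the image of $\B$. Hence
$$
Z(\tK)\simeq\Zc\tp\Zc\tp\Lc_0 .
$$
\end{thm}
\begin{proof}
We identify $\B$ with its image in $Z(\Lc)$. Clearly $\Lc_0\subset\B$. Let $c\in\Zc$. Applying (U1) to $\gm(c)\in\Zc$ shows that $\gm(c^{(1)})\tp c^{(2)}\in\K\tp\U$. Consider the natural maps
$$
M(N)\to\K\tp M(N),\qquad w\mapsto\gm(c^{(1)})\tp c^{(2)}w .
$$
Their composition with $\pi_W$ is $\nabla_Wc$, for every $W\in\Cc$. So they are $\U$-linear, by (U2). By full faithfulness they come from an element $b\in\K\tp\Lc$ with $\pi_W(b)=\nabla_Wc$. Thus $\Zc\Lc_0\subset\B$.

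For the converse, let $\Ec$ be the algebra of natural $\C$-linear endomorphisms $x=(x_M)$ of the $\U$-modules $M$ that are isomorphic to some $M(N)$. Let $\Ec'\subset\Ec$ consist of those $x$ for which there is a finite sum $\varrho(x)=\sum_ju_j\tp x_j\in\U\tp\Ec$ with
$$
x_{V\tp M}=\sum_j\pi_V(u_j)\tp x_{j,M}\qquad\mbox{for all }V\in\Cc_0\mbox{ and all }M .
$$
By (U2), $\varrho(x)$ is unique. Take the $u_j$ linearly independent, and choose $V_0\in\Cc_0$ on which they remain independent. Computing $x$ on $V_0\tp V\tp M$ in two ways shows that $x_j\in\Ec'$ and that $\varrho$ is coassociative. Also $\U\Ec'\subset\Ec'$, with $\varrho(ux)=\Delta(u)\varrho(x)$. So $\Ec'$ is a left Hopf module. By the fundamental theorem on Hopf modules, \cite[Theorem 1.9.4]{Mo}, multiplication is a bijection
$$
\U\tp\Yc\to\Ec',\qquad\mbox{where}\quad\Yc=\{y\in\Ec\ |\ y_{V\tp M}=1\tp y_M\ \mbox{ for all }V\in\Cc_0\}.
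$$
The centralizer of $\U$ in $\Yc$ is $\Lc_0$. In particular $\Zc\tp\Lc_0\to\B$ is injective.

Let $g\in\B$ correspond to $b\in\tK$, and write $b$ on the modules $M$ as $\sum_ja_j\tp x_j$ with $a_j\in\K$ and $x_j\in\Ec$. The equation $\nabla_Wg=\pi_W(b)$ reads
$$
g_{W^*\tp M}=\sum_j\pi_{W^*}(\gm^{-1}a_j)\tp x_{j,M}.
$$
So $g\in\Ec'=\U\tp\Yc$. Every $y\in\Yc$ commutes with $\K$. To see this, use naturality of $y$ with respect to the action maps $X\tp M\to M$, where $X\subset\K$ is a finite dimensional submodule.

For $q=1$ this gives $\Yc=\Lc_0$. For $q\neq1$, it shows by (\ref{strings}) that $\Yc$ commutes with $e_i$, $f_it_i$ and $t_{2\la}$. Conjugation by the $t_\la$ therefore acts on $\Yc$ through sign characters, and the fixed part is $\Lc_0$. On $\U$ it acts through the characters $q^{(\la,\bt)}$, none of which is a non-trivial sign character. As $g$ commutes with the $t_\la$, it lies in $\U\tp\Lc_0$.

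In both cases $g\in\U\tp\Lc_0$ commutes with $\U$, and so $g\in\Zc\tp\Lc_0$. It remains to apply Theorem \ref{main}.
\end{proof}

For $q\neq1$ we can now solve (\ref{eqS}). The element $(\pi_Y\tp\id)(\Q^{-1})\in\End(Y)\tp\U$ acts on $Y\tp M(N)$ by a natural $\U$-linear map, which defines an invariant $\kappa_Y\in\End(Y)\tp\Lc$. By (\ref{coproduct}) it satisfies (\ref{eqS2}) for all $V$. The element $\Tr_d(K_Y\kappa_Y)\in\B$ corresponds to $\Tr_Y(t_{2\rho}\Q^{-1})=\tau_{Y^*}\in\Zc$. These elements form a basis of $\Zc$, so Theorems \ref{basis} and \ref{induced} give
\begin{equation}
\label{line}
\Sc(Y)=\Lc_0\,\kappa_Y .
\end{equation}

\subsection{Cartan and Levi bases}
\label{subsecLevi}
The twists of this subsection are those of \cite{EV} for the Cartan base and of \cite{DM} for Levi bases. We recall the construction in order to check that they are induced.

Let $\lf\subset\g$ be a standard Levi subalgebra and $\Ha\subset\U$ the corresponding Hopf subalgebra, with the full Cartan part. Let $\mathcal P$ be generated by $\Ha$ and all the $e_i$. Regard elements of $Z(\Ha)$ as functions of the highest weight $\la$. Let $\mathbb F$ be the field of fractions of $Z(\Ha)$, and put $\Lc=\Ha\tp_{Z(\Ha)}\mathbb F$.

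For $c\in Z(\Ha)$ and a finite dimensional $\Ha$-module $X$ with weights $\bt\in\Lambda$, counted with multiplicity, Kostant's identity \cite{Ko} holds in $\End(X)\tp\Ha$:
\begin{equation}
\label{kostant}
\prod_\bt\bigl(\Delta(c)-1\tp c(\la+\bt)\bigr)=0 .
\end{equation}
The coefficients of this polynomial in $\Delta(c)$ lie in $Z(\Ha)$ by the Harish-Chandra theorem, and the identity is checked on Verma modules. So $\Delta(c)$ is invertible in $\End(X)\tp\Lc$ for $c\neq0$, and the coproduct extends to the maps $\delta_V$ on $\Lc$.

Put $M(N)=\U\tp_{\mathcal P}N$, where the $e_i$ outside $\lf$ act on $N$ by zero. The field $\mathbb F$ acts on $M(N)$ through $N$, commuting with $\U$. Choose $C\in\Zc$ such that the functions $C(\la+\bt)$, $\bt\in\Lambda$, are pairwise distinct. For $q=1$ the quadratic Casimir element will do, and otherwise $\tau_{\g_q}$. On $M(N)$ the element $C$ acts as its Harish-Chandra projection $C_\lf\in Z(\Ha)\subset\mathbb F$. Define the level of a weight as the sum of its coordinates on the simple roots outside $\lf$.

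The module $M(N)$ is graded by levels $j\le0$, with $N$ in level $0$. Level $j$ is a quotient of $X_j\tp N$, where $X_j$ is a finite dimensional $\Ha$-module with weights of level $j$. On a vector annihilated by the $e_i$ outside $\lf$, the element $C$ acts both as $\Delta(C_\lf)$ and as $1\tp C_\lf$. By (\ref{kostant}) the difference of these operators is invertible for $j\neq0$. So all such vectors lie in $N$, and $M$ is fully faithful.

The module $V\tp M(N)$ has a natural filtration with quotients $M(V_j\tp N)$, where $V_j\subset V$ is the part of level $j$. By (\ref{kostant}), $C$ satisfies pairwise coprime polynomials over $\mathbb F$ on these quotients. The filtration therefore splits canonically, and $V\tp M(N)\simeq M(V\odot N)$. Transporting the associativity constraint through $M$ defines an induced twist, which we call the \emph{standard twist} of $\lf$.

Here $Z(\Lc)=\mathbb F$. Evaluation on Verma modules shows that every $g\in\Lc_0$ satisfies $g(\la+\al)=g(\la)$ for all roots $\al$. Such a rational function is constant, so $\Lc_0=\C$.

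\begin{cor}
\label{levi}
For the standard twist of any Levi subalgebra, $Z(\tK)\simeq\Zc\tp\Zc$ is a polynomial algebra in $2r$ variables. For $q\neq1$, free generators are $\Tr_d(K_Y)$ and $\Tr_d(K_Y\kappa_Y)$, where $Y$ runs over the fundamental modules.\qed
\end{cor}

\begin{remark}
Over the Cartan base, $\kappa_Y$ is diagonal. Up to a common scalar, it acts on the weight space $Y[\bt]$ as $q^{-(\bt,\bt+2\rho)}t_{-2\bt}$. This is the operator that enters the linear equation of \cite{ABRR} for the standard twist.
\end{remark}

\subsection{The diagonal reduction algebra}
Let $D(\g)$ be the reduction algebra of $U(\g)\tp U(\g)$ with respect to the diagonal copy of $\g$. Its ring of coefficients is $U(\mathfrak h)$ localized at the elements $h_\al+l$, where $h_\al$ is a coroot and $l\in\mathbb Z$, \cite{KO1,KO2}.

\begin{cor}
For every reductive Lie algebra $\g$, the natural map
$$
Z\bigl(U(\g)\bigr)\tp Z\bigl(U(\g)\bigr)\to Z\bigl(D(\g)\bigr)
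$$
is an isomorphism.
\end{cor}
\begin{proof}
The center of $\g$ contributes the same polynomial tensor factor to both sides, so we may assume that $\g$ is semisimple. The algebra $D(\g)$ is free over its ring of coefficients, \cite{KO1}. It therefore embeds in the algebra $D'$ in which all non-zero elements of $U(\mathfrak h)$ are inverted, and $Z(D(\g))\subset Z(D')$.

Take $q=1$ and $\lf=\mathfrak h$ in Subsection \ref{subsecLevi}, and let $\K$ be the first copy of $U(\g)$. Then $D'$ is the space of vectors annihilated by all the $e_i$ in
$$
\bigl(U(\g)\tp U(\g)\bigr)\tp_{U(\g)}M(\Lc)\simeq\K\tp M(\Lc)\simeq M(\K\odot\Lc).
$$
This space is $\K\odot\Lc=\tK$. The products agree, since both are given by composition of endomorphisms of the induced module on the left; see also \cite{Kh}. The centers of the two copies of $U(\g)$ act on $W\tp M(N)$ through the first and the second factor, so they map onto $\Zc$ and $\B$. By Corollary \ref{levi}, their tensor product maps isomorphically onto $Z(D')$. Its image lies in $D(\g)$, which completes the proof.
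\end{proof}

\section{The quadratic dRE algebra of type $A$}
\label{secQuad}
Let $\g=\mathfrak{sl}_n$ and $q\neq1$. Let $V$ be the vector module and $S=c_{V,V}$. The quadratic RE algebra $\K_n$ is generated by the entries of an $n\times n$ matrix $K$, subject to $SK_2SK_2=K_2SK_2S$. Its twist $\tK_n=\K_n\tp\Lc$ is defined in the same way as $\tK$.

A $\tK_n$-module is an $\Lc$-module $N$ with an $\Lc$-linear operator $K$ on $V\odot N$ such that
$$
\tilde SK_2\tilde SK_2=K_2\tilde SK_2\tilde S,\qquad\tilde S=\F^{-1}S\F .
$$
So $\tK_n$ is the dRE algebra as defined by generators and relations in \cite{KM}, in agreement with \cite[Theorem 7.4]{KM}.

By Schur--Weyl duality and (U4), the map $K\mapsto K_V$ identifies the degree $d$ component of $\K_n$ with $C(V^{\tp d})$; cf.\ \cite{Ma,JW}. Introducing a central variable $s$, we may write
$$
\K_n=\bigoplus_{d\geq0}C(V^{\tp d})s^d\subset\K[s],\qquad\tK_n\subset\tK[s],\qquad K=sK_V .
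$$
For a simple module $Y$ of highest weight $\sum_ma_m\omega_m$, put $|Y|=\sum_mma_m$. Then $Y$ occurs in $V^{\tp d}$ if and only if $d-|Y|\in n\mathbb Z_{\geq0}$. Let $\Zc_n$ be the subalgebra of invariants of $\K_n$.

\begin{thm}
(i) For every dynamical twist, multiplication gives a linear isomorphism
$$
Z(\tK_n)\simeq\Zc_n\tp\bigoplus_Ys^{|Y|}\,\Tr_d\bigl(K_Y\Sc(Y)\bigr).
$$
(ii) For the standard twist of any Levi subalgebra, $Z(\tK_n)$ is the polynomial algebra freely generated by
$$
\Tr_d(K^m),\quad1\leq m\leq n,\qquad\mbox{and}\qquad\Tr_d\bigl((K\kappa_V)^m\bigr),\quad1\leq m\leq n-1 .
$$
\end{thm}
\begin{proof}
(i) Setting $s=1$ maps $\tK_n$ onto $\tK$, injectively in each degree. So the center of $\tK_n$, which is graded, consists in degree $d$ of the elements $zs^d$ with $z\in Z(\tK)\cap\bigl(C(V^{\tp d})\tp\Lc\bigr)$. In particular it contains the right-hand side of (i), and the multiplication map is injective by Theorem \ref{basis}.

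Let $z$ be as above. By Theorems \ref{main} and \ref{basis}, $z=\sum_jc_jb_j$, where $c_j\in\Zc$ and the $b_j\in\B\cap(C(Y_j)\tp\Lc)$ are linearly independent, with $Y_j$ simple. The elements $g_j=(\ve\tp\id)b_j$ are linearly independent too. The invariants of $C(Y_j)$ are spanned by $\tau_{Y_j}$, and $\ve(\tau_{Y_j})=\dim_qY_j\neq0$. Hence
$$
z^\natural=\sum_j\frac{c_j\tau_{Y_j}}{\dim_qY_j}\tp g_j,
$$
and so $c_j\tau_{Y_j}\in C(V^{\tp d})$ for every $j$.

Give the generator $\tau_{V_{\omega_m}}$ of the polynomial algebra $\Zc$ the degree $m$. Then $\Zc\cap C(V^{\tp d})$ is spanned by the monomials of degrees $d,d-n,d-2n,\dots$. The element $\tau_Y$ has degree exactly $|Y|$ and is homogeneous modulo $n$. It follows that $c_js^{d-|Y_j|}\in\Zc_n$, which proves (i).

(ii) On the module $W\odot N$ we have $K_V=c_{W,V}c_{V,W}$. By (\ref{eqS2}),
$$
K_V\kappa_V=c_{W,V}\,(W\odot\kappa_V)\,c_{W,V}^{-1}.
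$$
Take powers and traces, and use naturality of the braiding. We find that $\Tr_d(K^m)=s^mp_m$, where $p_m=\Tr_V(t_{2\rho}\Q^m)\in\Zc$. We also find that $\Tr_d\bigl((K\kappa_V)^m\bigr)$ is $s^m$ times the element of $\B\simeq\Zc$ that corresponds to $\bar p_m=\Tr_V(t_{2\rho}\Q^{-m})$.

By the quantum Newton identities, \cite{GPS}, the elements $s^mp_m$ with $m\leq n$ freely generate $\Zc_n$, and $p_1,\dots,p_{n-1}$ freely generate $\Zc$. The same identities for the R-matrix $\Ru_{21}^{-1}$ show that $\bar p_1,\dots,\bar p_{n-1}$ freely generate $\Zc$. So the $2n-1$ listed elements are central and algebraically independent. The algebra they generate has the Hilbert series
$$
\prod_{m=1}^n(1-x^m)^{-1}\prod_{m=1}^{n-1}(1-x^m)^{-1}.
$$
By (i) and (\ref{line}), the whole center has the same series, because $\sum_Yx^{|Y|}=\prod_{m<n}(1-x^m)^{-1}$.
\end{proof}

\end{document}
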